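\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ext}{{}^\frown}
\newcommand{\val}[2]{[#1\in #2]}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Countable paracompactness and normality]{On countable paracompactness and normality\\
in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

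\begin{abstract}
Every normal space $C_p(X)$ is countably paracompact. We show that the
converse is not provable in ZFC: assuming $\diamondsuit$, there is a
connected Tychonoff space $X$ such that $C_p(X)$ is countably paracompact
and not normal. In ZFC, we prove the converse for strongly zero-dimensional
$X$ and for compact $X$. We also show that a Banach space whose weak topology
is countably paracompact is weakly Lindel\"of.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a space $Y$ is \emph{countably paracompact} if each countable
open cover of $Y$ has a locally finite open refinement. Equivalently
\cite[Theorem 5.2.1]{Eng}, whenever $F_0\supseteq F_1\supseteq\cdots$ are
closed sets with empty intersection, there are open sets $O_n\supseteq F_n$
with $\bigcap_n\cl{O_n}=\emptyset$. In general, this property neither implies
normality nor follows from it.

Let $C_p(X)$ be the set $C(X)$ of continuous real-valued functions on a
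Tychonoff space $X$, with the topology of pointwise convergence. In this
class of spaces normality has strong consequences. A normal $C_p(X)$ is
countably paracompact \cite{Arh, Tka}; this follows from Dowker's theorem,
as $\R$ is a factor of $C_p(X)$. Continuing work of Corson \cite{Cor},
Reznichenko \cite{Rez} proved that a normal $C_p(X)$ also has
\emph{countable extent}, that is, its closed discrete subsets are countable.
Just, Sipacheva and Szeptycki \cite{JSS} showed that the second implication
cannot be reversed. We consider the corresponding problem for the first one:
\emph{Is every countably paracompact $C_p(X)$ normal?}

Theorem \ref{main} gives a negative answer under Jensen's principle
$\diamondsuit$. We know of no earlier counterexample, under any
hypothesis. Whether there is one in ZFC is left open. The last two sections
contain positive answers, proved in ZFC, which restrict the form that any
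counterexample can take.

\medskip

Write $I=[0,1]$ and $2=\{0,1\}$. A \emph{rational interval} is a bounded open
interval with rational endpoints. A \emph{box}, in a product of copies of
$\R$, $I$ and $2$, is a set obtained by requiring finitely many coordinates to
lie in given rational intervals. These coordinates form its \emph{support}.
We identify a box with its finite description, and interpret it in any
product whose index set contains the support.

We use two standard facts about products of separable metrizable spaces.
The closure of an open set depends on countably many coordinates
\cite[2.7.12]{Eng}. Each continuous real-valued function on a dense subspace
factors continuously through the projection of that subspace to countably
many coordinates (the \emph{factorization lemma} \cite[0.2.3]{Arh}).

The following criterion is the basis of both the negative and the positive
results.

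\begin{lem}\label{crit}
Let $Y$ be a dense subspace of $\R^\Lambda$.
\begin{enumerate}
\item $Y$ is countably paracompact if, and only if, for each decreasing
sequence of closed sets $F_n\sub Y$ with empty intersection, $Y$ is covered
by countably many boxes, each disjoint from some $F_n$.
\item If $Y$ is covered by countably many boxes, each disjoint from $A$ or
from $B$, then the sets $A,B\sub Y$ have disjoint neighborhoods.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $Y$ is countably paracompact, and take sets $O_n$ as above.
The closure of $O_n$ in $\R^\Lambda$ is the closure of an open set, so its
complement is a countable union of boxes. These boxes, for all $n$, cover $Y$.

Each box is a countable union of boxes whose closures it contains. Thus, in
the remaining assertions we may assume that the closures of the boxes $V_k$
of the cover have the stated disjointness property. For (1), put
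$O_n=Y\sm\bigcup\{\cl{V_k}: k\le n,\ \cl{V_k}\cap F_n=\emptyset\}$.
For (2), let $V_k'=V_k$ if $\cl{V_k}\cap B=\emptyset$, and $V_k'=\emptyset$
otherwise. Define $V_k''$ in the same way from $A$. Then
$\bigcup_k(V_k'\sm\bigcup_{j\le k}\cl{V_j''})$ and
$\bigcup_k(V_k''\sm\bigcup_{j\le k}\cl{V_j'})$ separate $A$ and $B$.
\end{proof}

\section{A function space which is not normal}\label{sec:constr}

\begin{thm}\label{main}
Assume $\diamondsuit$. There is a connected dense subspace $X$ of
$I^{\omega_1}$ such that $C_p(X)$ is countably paracompact and not normal.
\end{thm}

The proof occupies this section and the next two. As in Ostaszewski's
construction \cite{Ost}, $\diamondsuit$ is used to predict closed sets and
provide them with common points. The space $X$ is assembled from objects of
two kinds. \emph{Cells} force continuous functions to take intermediate
values. \emph{Stars} attach a bit to each intermediate value of a coordinate
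function. The two values of this bit will give two closed sets which cannot
be separated.

\medskip

Let $Q=I^\omega$. Splitting off one coordinate, we sometimes view $Q$ as
$Q\times I$. Below, $\omega\le\alpha\le\omega_1$.

\begin{defn}
A compact set $C\sub Q\times I^\alpha$ is a \emph{cell} if, for each
$k\ge0$ and each continuous $g\colon C\times I^k\to Q\times I^k$, there is
$(q,u,t)\in C\times I^k$ with $g(q,u,t)=(q,t)$. The \emph{nodes} of $C$ are
the points of its projection to $I^\alpha$. The space $\cC_\alpha$ of all
cells has as a base the sets $\{C: C\sub O\}$, where $O$ is a finite union of
boxes.
\end{defn}

In other words, the projection $C\to Q$ is a universal map in the sense of
Holszty\'nski \cite{Hol}, and remains so when multiplied by the identity map
of $I^k$. By Schauder's fixed point theorem, the graph of a continuous map
$Q\to I^\alpha$ is a cell. If $C$ is a cell and
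$\psi\colon I^\alpha\to I^{\alpha'}$ is continuous, then
$\psi C=\{(q,\psi(u)):(q,u)\in C\}$ is a cell. The space $\cC_\alpha$ is not
Hausdorff, but no separation property will be needed.

\begin{lem}\label{cells}
Let $\omega\le\beta\le\alpha<\omega_1$.
\begin{enumerate}
\item $\cC_\alpha$ is a second countable Baire space.
\item The restriction map $\cC_\alpha\to\cC_\beta$ is continuous, and the
image of each nonempty open set has nonempty interior.
\item For comeager many $C\in\cC_\alpha$, distinct nodes of $C$ have distinct
restrictions to $\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\cD_n$ be dense open sets, and let $O_0$ be an open set containing a
cell. Choose open sets $O_n$ such that $\cl{O_{n+1}}\sub O_n$ and
$\emptyset\ne\{C:C\sub O_{n+1}\}\sub\cD_n$. It suffices to see that
$K=\bigcap_n\cl{O_n}$ is a cell. A continuous
$g\colon K\times I^k\to Q\times I^k$ extends to $Q\times I^\alpha\times I^k$
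by Tietze's theorem. The compact set of solutions of $g(q,u,t)=(q,t)$ meets
each $\cl{O_n}\times I^k$, and therefore meets $K\times I^k$.

(2) Continuity is clear. Let $C\sub O$, where $O$ is a finite union of boxes,
and let $S\sub\alpha$ be the finite set of coordinates of $I^\alpha$ used by
$O$. Fix an injection $j\colon S\sm\beta\to\omega\sm S$. For $u\in I^\beta$,
let $\psi(u)\in I^\alpha$ extend $u$ by the value $u(j(\gamma))$ at
$\gamma\in S\sm\beta$, and by $0$ elsewhere. The set
$\{D\in\cC_\beta:\psi D\sub O\}$ is open, and $\psi D$ restricts to $D$.
This set is nonempty: it contains the image of $C$ under the map which copies
each coordinate $\gamma\in S\sm\beta$ to the coordinate $j(\gamma)$ and then
restricts to $\beta$.

(3) Fix $\gamma<\alpha$ and $k\ge1$. Consider the cells for which there is
$n<\omega$ such that all nodes $u$ satisfy $|u(n)-u(\gamma)|<1/k$. They form an
open set. It is dense, since we may copy the coordinate $\gamma$ to an unused
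coordinate $n$. Intersect these sets over all $\gamma$ and $k$.
\end{proof}

Call a number \emph{middle} if it belongs to $(\frac13,\frac23)$. Let
$\theta\colon I\to I$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and
affine in between. The next definition is relative to a sequence of open sets
$U_\gamma\sub I^{\gamma+1}$, $\gamma<\alpha$, which will be chosen during the
construction.

\begin{defn}
A \emph{star} is a point $(m,e^0,e^1,\dots)$ of
$\cS_\alpha=I^\alpha\times(2^\alpha)^\omega$. Its \emph{center} is $m$, and
its \emph{companions} $x^0,x^1,\ldots\in2^\alpha$ are defined by
$$x^l(\gamma)=\begin{cases}
1 & m(\gamma)\text{ is middle and }m\res(\gamma+1)\in U_\gamma,\\
0 & m(\gamma)\text{ is middle and }m\res(\gamma+1)\notin U_\gamma,\\
e^l(\gamma) & m(\gamma)\text{ is not middle.}
\end{cases}$$
The star, or its center, is \emph{regular} if for each $\gamma$ we have
$m(\gamma)\notin\{\frac13,\frac23\}$ and, when $m(\gamma)$ is middle,
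$m\res(\gamma+1)$ is not on the boundary of $U_\gamma$.

A \emph{configuration} is a point of $\cG_\alpha=\cC_\alpha\times\cS_\alpha$.
Its \emph{nodes} are the nodes of its cell, together with the center and the
companions of its star. It is \emph{regular} if its star is.
\end{defn}

Each companion, as a function of the star, is continuous at all regular stars.
For countable $\alpha$, the regular stars are comeager, and $\cG_\alpha$ is a
second countable Baire space. By Lemma \ref{cells}(2), comeager sets have
comeager preimages under the restriction maps $\cG_\alpha^r\to\cG_\beta^r$.
The \emph{support} of a basic open subset of $\cG_\alpha^r$ is the finite set of
coordinates $\gamma<\alpha$ which it mentions. Like boxes, basic open sets are
identified with their descriptions.

For $u\in I^\alpha$ and $s\in I$, let $u\ext s\in I^{\omega_1}$ be the
extension of $u$ by the constant value $s$. For $G\in\cG_\alpha$ and $i\in 2$,
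extending the cell, the center and all $e^l$ in this way gives
$G\ext i\in\cG_{\omega_1}$. Its nodes are the points $u\ext i$, where $u$ is a
node of $G$, and it is regular if $G$ is. In particular, regular centers are
dense in $I^{\omega_1}$.

\subsubsection*{The construction}
Fix a large regular cardinal $\chi$. By $\diamondsuit$, there are countable
transitive sets $\bar M_\beta$ and elements $\bar a_\beta\in\bar M_\beta$,
$\beta<\omega_1$, with the following property.
\begin{quote}
For all $a,b\in H(\chi)$ there is a countable $M\prec H(\chi)$ with $a,b\in M$
such that, for $\beta=M\cap\omega_1$, the transitive collapse maps $M$ onto
$\bar M_\beta$ and $a$ to $\bar a_\beta$.
\end{quote}
Indeed, take an elementary submodel of size $\aleph_1$ containing
$\omega_1\cup\{a,b\}$, and enumerate it in type $\omega_1$, starting with $a$.
For club many $\beta$, the first $\beta$ elements form an elementary submodel
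whose intersection with $\omega_1$ is $\beta$. At some such $\beta$, a
$\diamondsuit$-sequence predicts the induced membership relation on $\beta$.

We define open sets $U_\alpha\sub I^{\alpha+1}$ for $\alpha<\omega_1$, and
configurations $G_\alpha\in\cG_{\alpha+1}$ for $\omega\le\alpha<\omega_1$. The
cell of $G_\alpha$ is denoted $C_\alpha$, its star is
$(m_\alpha,e^0_\alpha,e^1_\alpha,\dots)$, and its companions are
$x^l_\alpha$. Put
$$X_\beta^i=\{u\ext i: u\text{ is a node of }G_\alpha,\ \omega\le\alpha<\beta\},
\qquad X_\beta=X^0_\beta\cup X^1_\beta.$$
The required space will be $X=X_{\omega_1}$.

Suppose that the construction has reached a limit ordinal $\beta>\omega$.
Let $h\in C(X_\beta)$ and $i\in2$. For $u\in I^\beta$ in the closure of
$\{x\res\beta:x\in X^i_\beta\}$, put $h_i(u)=c$ if for each $\eps>0$ there is a
box $P\ni u$, with support in $\beta$, such that $|h-c|<\eps$ on
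$P\cap X^i_\beta$. The partial function $h_i$ is continuous on its domain, and
$h_i(x\res\beta)=h(x)$ for $x\in X^i_\beta$. For $u\in I^{\beta+1}$, put
$$h^*(u)=\bigl(1-\theta(u(\beta))\bigr)\,h_0(u\res\beta)+\theta(u(\beta))\,h_1(u\res\beta),$$
provided that both $h_0$ and $h_1$ are defined at $u\res\beta$.

If $\bar a_\beta$ is an $\omega$-sequence of sets of real-valued functions, let
$H_n$ consist of all $h\in C(X_\beta)$ for which some
$\bar f\in\bar a_\beta(n)$ satisfies $h(x)=\bar f(x\res\beta)$ whenever
$x\in X_\beta$ and $x\res\beta$ is in the domain of $\bar f$. Otherwise, let
$H_n=\emptyset$.

\begin{defn}\label{sol}
Let $y\in C(X_\beta)$. A set $Z\sub I^{\beta+1}$ is \emph{$y$-good} if for all
$n$, all $\eps>0$, and all finite $\tau\sub X_\beta$ and $\sigma\sub Z$, there
is $h\in H_n$ such that $|h-y|<\eps$ on $\tau$, and $|h^*-y^*|$ is defined and
less than $\eps$ on $\sigma$.

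Let $U\sub I^{\beta+1}$ be open. The pair $(y,U)$ is a \emph{solution at
$\beta$} if, when $U$ is used as $U_\beta$, the following holds for each
$r\ge1$: for comeager many tuples in $\cG_{\beta+1}^r$, the set of all nodes of
the tuple is $y$-good.
\end{defn}

This definition refers only to $\bar a_\beta$ and to the construction below
$\beta$. Fix a list $W_\alpha$, $\omega\le\alpha<\omega_1$, of the nonempty
basic open subsets of $\cG_{\omega_1}$, in which each appears uncountably often
and the support of $W_\alpha$ is contained in $\alpha+1$. Stage $\alpha$
consists of the following steps.
\begin{enumerate}
\item If $\alpha$ is odd, let $U_\alpha=I^{\alpha+1}$. If $\alpha>\omega$ is a
limit ordinal at which there is a solution, choose a solution
$(y^\alpha,U_\alpha)$. In all other cases, let $U_\alpha=\emptyset$.
\item If $\alpha\ge\omega$, choose a countable $N_\alpha\prec H(\chi)$ having as
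elements $\bar M_\alpha$, the objects chosen in step (1), and the sequence of
all objects chosen at earlier stages, including the models.
\item If $\alpha\ge\omega$, choose $G_\alpha\in W_\alpha$ which belongs to every
comeager subset of $\cG_{\alpha+1}$ that is an element of $N_\alpha$.
\end{enumerate}

Thus, $G_\alpha$ is regular, $C_\alpha$ has the property in Lemma
\ref{cells}(3), and $\{e^l_\alpha:l<\omega\}$ is dense in $2^{\alpha+1}$. For
each infinite $\beta<\omega_1$, the configurations $G_\alpha\ext0$ with
$\alpha\ge\beta$ are dense in $\cG_{\omega_1}$. In particular, $X$ is dense in
$I^{\omega_1}$.

\begin{lem}\label{gen}
Let $\omega\le\beta\le\alpha_1<\dots<\alpha_r$. If $\cD\in N_\beta$ is a
comeager subset of $\cG_\beta^r$ or of $\cG_{\beta+1}^r$, then the corresponding
restriction of $(G_{\alpha_1},\dots,G_{\alpha_r})$ belongs to $\cD$.
\end{lem}
\begin{proof}
By the Kuratowski--Ulam theorem, the first coordinates over which the section
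of $\cD$ is comeager form a comeager set. Its preimage in $\cG_{\alpha_1+1}$ is
comeager and belongs to $N_{\alpha_1}$, so it contains $G_{\alpha_1}$. The
section determined by $G_{\alpha_1}$ belongs to $N_{\alpha_2}$, and we continue
in the same way.
\end{proof}

For $t\in\R$, let $\langle t\rangle$ be the point of $I$ nearest to $t$.
Note that for $s\in I$ and $t\in\R$,
\begin{equation}\label{clamp}
\langle s-t\rangle=s\quad\text{implies}\quad
t=0,\ \text{ or }\ (s=0\text{ and }t>0),\ \text{ or }\ (s=1\text{ and }t<0).
\end{equation}

\begin{lem}\label{ivt}
Let $f\in C(X)$, let $p\colon I\to\Omega$ be a path in an open set
$\Omega\sub I^{\omega_1}$, and let $V_i$ be an open neighborhood of $p(i)$,
$i\in2$. If $f<c$ on $X\cap V_0$ and $f>c$ on $X\cap V_1$, then $f$ takes the
value $c$ on $X\cap\Omega$. In particular, $X$ is connected.
\end{lem}
\begin{proof}
Consider the set of all $((q,s),u)\in(Q\times I)\times\Omega$ such that
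$u\in V_0$ if $s=0$, and $u\in V_1$ if $s=1$. It is open, and contains a cell,
namely the graph of $(q,s)\mapsto p(s)$. By density, it contains a cell $E$ whose
nodes lie in $X$. The definition of a cell, applied to the map
$((q,s),x)\mapsto(q,\langle s-(f(x)-c)\rangle)$, gives a point of $E$ with
$\langle s-(f(x)-c)\rangle=s$. By \eqref{clamp}, $f(x)=c$.
\end{proof}

\begin{lem}\label{nonnormal}
$C_p(X)$ is not normal.
\end{lem}
\begin{proof}
For $i\in2$, let $A_i$ be the set of all $f\in C(X)$ such that
$f(m_\omega\ext0)=0$, $f(m_\omega\ext1)=1$, and for each $\alpha\ge\omega$,
$$0<f(m_\alpha\ext0)<1\quad\text{implies}\quad f(x^0_\alpha\ext0)=i.$$
These sets are closed. A function in $A_0\cap A_1$ takes no value in $(0,1)$ at
the points $m_\alpha\ext0$. As these points are dense, it takes no such value at
all. This is impossible, since $X$ is connected. Thus, $A_0\cap A_1=\emptyset$.

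Suppose that a continuous function on $C_p(X)$ separates $A_0$ from $A_1$. By the
factorization lemma, there is $\beta\ge\omega$ such that its value at $f$ depends only on
$f\res X_\beta$. Take successor ordinals $\gamma_0,\gamma_1>\beta$, with
$\gamma_0$ even and $\gamma_1$ odd, and let $f_i(x)=\theta(x(\gamma_i))$.
If $0<f_i(m_\alpha\ext0)<1$, then $\alpha\ge\gamma_i$ and $m_\alpha(\gamma_i)$ is
middle, so that $x^0_\alpha(\gamma_i)=i$. It follows that $f_i\in A_i$. But $f_0$
and $f_1$ agree on $X_\beta$, a contradiction.
\end{proof}

\section{Intermediate values on cells and stars}

For $f\in C(X)$ and an open interval $J$, let $\val fJ$ be the union of all boxes
$B\sub I^{\omega_1}$ with $f[B\cap X]\sub J$. This is an open set whose trace on
$X$ is $f^{-1}[J]$. Say that an open interval $T$ \emph{bridges} the open
intervals $J^0,J^1$ if it contains one of them, or contains a number lying
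strictly between them.

\begin{lem}[Moving a cell]\label{movecell}
Let $f\in C(X)$, and let $C_\alpha\sub O$, where $O$ is a finite union of boxes in
$Q\times I^{\alpha+1}$. Let $R_1,\dots,R_d$ be pairwise disjoint closures of boxes
with supports in $\omega$. Assume that, for each $k$, $T_k$ bridges $J^0_k,J^1_k$,
and $f(w\ext i)\in J^i_k$ for all $i\in2$ and all nodes $w\in R_k$ of $C_\alpha$.

Then there is $C'\in\cC_{\omega_1}$ such that $C'\sub O$ and, for each $k$, all
nodes of $C'$ in $R_k$ belong to $\val f{T_k}$.
\end{lem}
\begin{proof}
The set
$$D=\{((q,s),w\ext s):(q,w)\in C_\alpha,\ s\in I\}$$
is a cell, by the defining property of $C_\alpha$ with one additional factor $I$.
It is contained in the open set of all $((q,s),u)$ such that $(q,u)\in O$ and,
for all $k$ and $i$,
$$s=i\text{ and }u\in R_k\quad\text{imply}\quad u\in\val f{J^i_k}.$$
By density, this open set contains a cell $E$ whose nodes lie in $X$.

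Define $g$ on each of the disjoint closed sets
$E_k=\{((q,s),x)\in E:x\in R_k\}$ as follows. If $J^i_k\sub T_k$ for some $i$,
fix such an $i$ and let $g=i$ on $E_k$. Otherwise, take $c\in T_k$ strictly
between $J^0_k$ and $J^1_k$, and let $g=\langle s-\delta(f(x)-c)\rangle$, where
$\delta=1$ if $J^0_k$ lies below $c$, and $\delta=-1$ if it lies above. In both
cases, using \eqref{clamp} in the second, $f(x)\in T_k$ at each point of $E_k$
where $g=s$. Extend $g$ to a continuous function $g\colon E\to I$, and put
$$C'=\{(q,x):\text{for some }s,\ ((q,s),x)\in E\text{ and }g((q,s),x)=s\}.$$

It remains to check that the compact set $C'$ is a cell. Given a continuous
$h\colon C'\times I^n\to Q\times I^n$, extend it to
$Q\times I^{\omega_1}\times I^n$. As $E$ is a cell, there is
$((q,s),x,t)\in E\times I^n$ with $h(q,x,t)=(q,t)$ and $g((q,s),x)=s$. Then
$(q,x)\in C'$.
\end{proof}

\begin{lem}[Moving a star]\label{movestar}
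Let $f\in C(X)$, and let $W$ be a box in $\cS_{\alpha+1}$ containing the star of
$G_\alpha$. Assume that $T$ bridges $J^0,J^1$, and that
$f(m_\alpha\ext i)\in J^i$ and $f(x^l_\alpha\ext i)\in J^i_l$ for all $i\in2$ and
$l<L$, where the $J^i_l$ are open intervals.

Then there are $i\in2$ and a regular star in $W\sub\cS_{\omega_1}$ whose center
belongs to $\val fT$, and whose $l$th companion belongs to $\val f{J^i_l}$ for each
$l<L$.
\end{lem}
\begin{proof}
We omit the index $\alpha$. If $J^j\sub T$ for some $j$, take $i=0$ and the star
$(m\ext j,e^0\ext0,e^1\ext0,\dots)$. Assume, then, that $c\in T$ lies strictly
between $J^0$ and $J^1$.

Choose boxes with $m\ext i\in B^i\sub\val f{J^i}$ and
$x^l\ext i\in B^i_l\sub\val f{J^i_l}$. Let $D$ be the finite set of all ordinals
above $\alpha$ in their supports. By regularity, there is a box $B\ni m$ in
$I^{\alpha+1}$ such that for each $m'\in B$, the star $(m',e^0,e^1,\dots)$ is in
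$W$, and its $l$th companion satisfies the requirements of $B^0_l$ and $B^1_l$ on
the coordinates up to $\alpha$, for all $l<L$. Let
$$\Omega=\bigl\{u\in I^{\omega_1}: u\in B,\text{ and }u(\gamma)\in[\tfrac13,\tfrac23]
\text{ for at most one }\gamma\in D\bigr\}.$$
This set is open. Starting at $m\ext0$ and raising the coordinates in $D$ to $1$,
one at a time, we obtain a path in $\Omega$ from $B^0$ to $B^1$. By Lemma
\ref{ivt}, applied to $f$ or $-f$, the open set $\Omega\cap\val fT$ is nonempty.
Take a regular center $m'$ in it.

There is at most one $\gamma\in D$ with $m'(\gamma)$ middle. Let $i=1$ if there is
such a $\gamma$ and $m'\res(\gamma+1)\in U_\gamma$, and let $i=0$ otherwise. All
companions of $(m',e^0\ext i,e^1\ext i,\dots)$ are equal to $i$ on $D$. Therefore,
the $l$th one belongs to $B^i_l$ for each $l<L$.
\end{proof}

\section{From intermediate values to countable paracompactness}

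Let $F_0\supseteq F_1\supseteq\cdots$ be closed subsets of $C_p(X)$. Assume that
$C_p(X)$ cannot be covered by countably many boxes, each disjoint from some $F_n$.
By Lemma \ref{crit}, it suffices to show that $\bigcap_nF_n\ne\emptyset$.

Take a countable $M\prec H(\chi)$ which has as elements the sequences of the
$F_n$, the $U_\alpha$ and the $G_\alpha$, and such that, for $\beta=M\cap\omega_1$,
the collapse maps $M$ onto $\bar M_\beta$ and $(F_n)_{n<\omega}$ to $\bar a_\beta$.
We keep $M$ and $\beta$ fixed in this section.

For $\alpha<\beta$, the points contributed to $X$ by $G_\alpha$ form a separable
space which belongs to $M$. Hence, $X\cap M$ is a dense subset of $X_\beta$. The
collapse maps $x\in X\cap M$ to $x\res\beta$, and restriction to $\beta$ is
injective on $X_\beta$. Consequently, the sets $H_n$ of stage $\beta$ are
$$H_n=\{f\res X_\beta:f\in F_n\cap M\}.$$
Both $(H_n)_{n<\omega}$ and $X\cap M$ are definable from $\bar a_\beta$ and
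$X_\beta$, so they belong to $N_\beta$.

By the factorization lemma and elementarity, each $f\in C(X)\cap M$ factors
continuously through the coordinates below $\beta$. Thus, for $h=f\res X_\beta$,
\begin{equation}\label{agree}
h_0(x\res\beta)=h_1(x\res\beta)=f(x)\qquad(x\in X).
\end{equation}

Let $\cK$ consist of the following sets, for $\omega\le\alpha<\beta$ and $i\in2$:
the singletons $\{m_\alpha\ext i\}$ and $\{x^l_\alpha\ext i\}$, and the sets
$\{u\ext i:u\in\cl B\text{ is a node of }C_\alpha\}$, where $B$ is a box in
$I^{\alpha+1}$. Then $\cK\sub M$ is a countable network for $X_\beta$, consisting
of compact sets.

\begin{lem}\label{defined}
For each $h\in C(X_\beta)$, there are comeager many $G\in\cG_\beta$ such that $h_0$
and $h_1$ are defined at all nodes of $G$.
\end{lem}
\begin{proof}
Fix $i$. By elementarity, the regular configurations $(G_\alpha\ext i)\res\beta$,
$\alpha<\beta$, are dense in $\cG_\beta$. Let $O_k$ be the union of all boxes $P$ in
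$I^\beta$ such that $h[P\cap X^i_\beta]$ has diameter less than $1/k$. The domain of
$h_i$ is $\bigcap_kO_k$, and it contains all nodes of these configurations. Thus,
for all $k$ and $L$, the set of configurations whose cell nodes, center and first
$L$ companions lie in $O_k$ has dense interior.
\end{proof}

By our assumption, some function in $C(X)$ lies in no box that belongs to $M$ and is
disjoint from some $F_n$. Its restriction $y\in C(X_\beta)$ has, by elementarity,
the following property:
\begin{equation}\label{close}
\begin{gathered}
\text{for all $n$, all $\eps>0$ and all finite $\tau\sub X\cap M$,}\\
\text{some $h\in H_n$ satisfies $|h-y|<\eps$ on $\tau$.}
\end{gathered}
\end{equation}
The parameters of \eqref{close} are in $N_\beta$. We may therefore fix a function
$y\in C(X_\beta)\cap N_\beta$ satisfying \eqref{close}. By Lemmas \ref{gen} and
\ref{defined}, $y_0$ and $y_1$ are defined at $u\res\beta$ for each node $u$ of each
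$G_\alpha$ with $\alpha\ge\beta$.

The next lemma shows that $y^*$ can be approximated at these nodes, provided that we
are free to choose one bit for each star.

\begin{lem}[Approximation]\label{approx}
Let $\beta\le\alpha_1<\dots<\alpha_r$, let $n,L<\omega$, and let $\eps>0$. Let
$\tau\sub X_\beta$ be finite, and let $\sigma_j$ be a finite set of nodes of
$C_{\alpha_j}$, $1\le j\le r$. There are $f\in F_n\cap M$ and $i_1,\dots,i_r\in2$ such
that $|f-y|<\eps$ on $\tau$ and, for each $j$:
\begin{enumerate}
\item $|f(u\ext0)-y^*(u\res(\beta+1))|<\eps$ for $u\in\sigma_j\cup\{m_{\alpha_j}\}$;
\item $|f(x^l_{\alpha_j}\ext0)-y_{b(j,l)}(x^l_{\alpha_j}\res\beta)|<\eps$ for $l<L$.
\end{enumerate}
Here $b(j,l)=i_j$ if $m_{\alpha_j}(\beta)$ is middle, and
$b(j,l)=e^l_{\alpha_j}(\beta)$ otherwise.
\end{lem}
\begin{proof}
Call the nodes appearing in (1) and (2) \emph{marked}; each is labelled by its index
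$j$ and its role in $G_{\alpha_j}$. For each marked $u$ and each $i\in2$, choose a
rational interval $J^i_u\ni y_i(u\res\beta)$ of length less than $\eps/4$. For $u$ as
in (1), let $c_u=y^*(u\res(\beta+1))$, and choose a rational interval $T_u$ with
$$[c_u-\eps/4,c_u+\eps/4]\sub T_u\sub(c_u-\eps,c_u+\eps).$$
If $c_u\in J^i_u$, then $J^i_u\sub T_u$. As $c_u$ is a convex combination of
$y_0(u\res\beta)$ and $y_1(u\res\beta)$, it follows that $T_u$ bridges $J^0_u,J^1_u$.
For $x\in\tau$, choose a rational interval $J_x\ni y(x)$ of length less than $\eps$.

We first find $g\in F_n$ such that
\begin{equation}\label{g}
g(x)\in J_x\quad(x\in\tau),\qquad g(u\ext i)\in J^i_u\quad(u\text{ marked},\ i\in2).
\end{equation}
Take $K_x\in\cK$ with $x\in K_x$ and $y[K_x]\sub J_x$. Take boxes $P_u\ni u$, with
supports in $\beta$, such that $y[P_u\cap X^i_\beta]\sub J^i_u$ for both $i$. Consider
the following statement: for each choice of points $x'\in K_x$ and
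$w_{u,i}\in P_u\cap X^i_{\omega_1}$, some member of $F_n$ maps each $x'$ into $J_x$
and each $w_{u,i}$ into $J^i_u$. Its parameters are in $M$, and by \eqref{close} it has
no counterexample in $M$. Therefore it is true, and this gives \eqref{g}.

Choose $K'_x\in\cK$ with $x\in K'_x$ and $g[K'_x]\sub J_x$. On the compact set of
nodes of $C_{\alpha_j}$, restriction to $\omega$ is injective, hence a homeomorphism
onto its image. We can thus choose pairwise disjoint sets $R_u\ni u$, $u\in\sigma_j$,
which are closures of boxes with supports in $\omega$, such that
$g(w\ext i)\in J^i_u$ for all nodes $w\in R_u$ of $C_{\alpha_j}$ and both $i$.

Let $\cO$ be the family of all basic open sets $V\sub\cG^r_{\omega_1}$ for which there
are $f\in F_n$ and $i_1,\dots,i_r\in2$ as follows: $f[K'_x]\sub J_x$ for all
$x\in\tau$ and, for each tuple in $V$ and each $j$,
\begin{enumerate}
\item[(a)] the nodes of its $j$th cell in $R_u$ belong to $\val f{T_u}$, for each
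$u\in\sigma_j$;
\item[(b)] the center of its $j$th star belongs to $\val f{T_u}$, for $u=m_{\alpha_j}$;
\item[(c)] the $l$th companion of that star belongs to $\val f{J^{b(j,l)}_u}$, for
$l<L$ and $u=x^l_{\alpha_j}$.
\end{enumerate}
Apart from $F_n$, the construction, and the sets $K'_x$, this definition uses only
finitely many boxes, rational intervals and bits. Hence, $\cO\in M$.

Let $W$ be a basic neighborhood of $\vec G=(G_{\alpha_1},\dots,G_{\alpha_r})$ with
support in $\beta$. We claim that $W$ meets a member of $\cO$. Take $f=g$. Lemma
\ref{movecell} provides cells satisfying (a). If $m_{\alpha_j}(\beta)$ is middle,
Lemma \ref{movestar} provides a bit $i_j$ and a regular star satisfying (b) and (c).
If it is not middle, let $u=m_{\alpha_j}$ and $i=\theta(u(\beta))\in2$. Then
$J^i_u\sub T_u$, and we use the regular star obtained by extending $u$ by $i$ and each
$e^l_{\alpha_j}$ by $e^l_{\alpha_j}(\beta)$. This gives a tuple of regular
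configurations in $W$ satisfying (a)--(c). These conditions then hold in a
neighborhood of that tuple, which proves the claim.

As $W\in M$, it meets a member of $\cO\cap M$. Members of $\cO\cap M$ have supports in
$\beta$, so their union may be viewed as an open set $\Omega\sub\cG^r_\beta$. We have
shown that $\vec G\res\beta\in\cl\Omega$. The set of descriptions $\cO\cap M$ is the
collapse of $\cO$, and so belongs to $\bar M_\beta\sub N_\beta$. The boundary of
$\Omega$ is therefore a nowhere dense set in $N_\beta$. By Lemma \ref{gen},
$\vec G\res\beta\in\Omega$.

Take $V\in\cO\cap M$ containing $(G_{\alpha_1}\ext0,\dots,G_{\alpha_r}\ext0)$, and
witnesses $f,i_1,\dots,i_r\in M$ for $V\in\cO$. These are as required.
\end{proof}

We now replace the arbitrary bits of Lemma \ref{approx} by bits read from an open set.

\begin{lem}[Selection]\label{select}
There is a solution at $\beta$.
\end{lem}
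\begin{proof}
For $\mu\colon[\beta,\omega_1)\to2$, define $Z_\mu\sub I^{\beta+1}$ as follows. Take
the restrictions to $\beta+1$ of all nodes of all $G_\alpha$, $\alpha\ge\beta$, but
whenever $m_\alpha(\beta)$ is middle, change the coordinate $\beta$ of each companion
$x^l_\alpha$ to $\mu(\alpha)$.

Each instance of Lemma \ref{approx} determines a nonempty closed set of functions
$\mu$, namely those for which the bits $i_j=\mu(\alpha_j)$ can be used. Since the sets
$F_n$ decrease, any finitely many instances are subsumed by a single one. By
compactness, some $\mu$ serves all instances. By \eqref{agree}, $Z_\mu$ is $y$-good.
Let $U$ be the interior of the closure of
$$\{m_\alpha\res(\beta+1):\alpha\ge\beta,\ \mu(\alpha)=1\}.$$
We show that $(y,U)$ is a solution. In the rest of this proof, companions and
regularity in $\cG_{\beta+1}$ are computed with $U$ in the role of $U_\beta$.

Let $\Delta\sub I^{\beta+1}$ be the common domain of $y^*$ and the countably many
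functions $h^*$, $h\in\bigcup_nH_n$. Note that $Z_\mu\sub\Delta$. Let $\cG^*$ be the
set of regular configurations in $\cG_{\beta+1}$ with all nodes in $\Delta$. By Lemma
\ref{defined}, it is comeager. Let $\cE$ be the set of members of $\cG^*$ with all
nodes in $Z_\mu$.

\smallskip
\noindent\emph{The set $\cE$ is dense in $\cG_{\beta+1}$.}
Consider nonempty open sets $V_1\sub\cC_{\beta+1}$, $V_2\sub I^{\beta+1}$ and
$V_3\sub(2^{\beta+1})^\omega$. Shrinking $V_2$, we may assume that $V_2\sub U$ or
$V_2\cap\cl U=\emptyset$. In the first case, there is $\alpha\ge\beta$ with
$m_\alpha\res(\beta+1)\in V_2$ and $\mu(\alpha)=1$. In the second case there is such an
$\alpha$ with $\mu(\alpha)=0$, because the restricted centers are dense in $V_2$, while
those with $\mu(\alpha)=1$ are not. Since the points $e^l_\alpha\res(\beta+1)$ are dense
in $2^{\beta+1}$, some sequence of them belongs to $V_3$. Finally, there is
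$\gamma\ge\beta$ with $C_\gamma\res(\beta+1)\in V_1$. This cell, center and sequence
form a member of $\cE$.

\smallskip
\noindent\emph{Comeager many tuples have a $y$-good set of nodes.}
Fix $r$. View $y$ and each $h\in H_n$ as continuous functions on the topological sum
$X_\beta\oplus\Delta$, equal to $y^*$ and $h^*$ on $\Delta$. A \emph{place} is a map $P$
assigning to $\vec G\in(\cG^*)^r$ a compact subset of this sum in one of the following
ways:
\begin{itemize}
\item a fixed member of $\cK$;
\item the set of nodes of the $j$th cell in the closure of a fixed box;
\item the singleton of the center, or of the $l$th companion, of the $j$th star.
\end{itemize}
Each place is upper semicontinuous. A \emph{test} consists of a number $n$ and finitely
many pairs $(P_k,J_k)$, where $P_k$ is a place and $J_k$ is a rational interval. A tuple
$\vec G$ is \emph{eligible} for the test if $y[P_k(\vec G)]\sub J_k$ for all $k$. It
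\emph{passes} the test if
$$\prod_kP_k(\vec G)\ \sub\ \bigcup_{h\in H_n}\prod_kh^{-1}[J_k].$$
A finite product of upper semicontinuous compact-valued maps is upper semicontinuous.
Thus, both conditions define open subsets of $(\cG^*)^r$.

As $Z_\mu$ is $y$-good, each eligible tuple in the dense set $\cE^r$ passes. The
eligible tuples which do not pass therefore form a nowhere dense set. There are
countably many tests, so comeager many tuples pass every test for which they are
eligible. Take such a tuple, and let $n$, $\eps$, $\tau$ and $\sigma$ be as in Definition
\ref{sol}, with $\sigma$ a set of its nodes. For each point of $\tau\cup\sigma$, choose a
place whose value contains that point and is mapped by $y$ into a rational interval of
length less than $\eps$. Passing the resulting test provides the required $h\in H_n$.
\end{proof}

\begin{lem}
$\bigcap_nF_n\ne\emptyset$.
\end{lem}
\begin{proof}
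By Lemma \ref{select}, a solution $(y^\beta,U_\beta)$ was chosen at stage $\beta$. Write
$v=y^\beta$. As this solution belongs to $N_\beta$, Lemma \ref{gen} shows that the
restrictions to $\beta+1$ of all nodes of all $G_\alpha$, $\alpha\ge\beta$, form a
$v$-good set. In particular, we may define $z\colon X\to\R$ by
$$z(x)=\begin{cases}v(x)&x\in X_\beta,\\ v^*(x\res(\beta+1))&x\notin X_\beta.\end{cases}$$
For all $x\in X$,
$$z(x)=\bigl(1-\theta(x(\beta))\bigr)v_0(x\res\beta)+\theta(x(\beta))v_1(x\res\beta),$$
where a term with coefficient $0$ is omitted. If $x\notin X_\beta$, then both $v_0$ and
$v_1$ are defined and continuous at $x\res\beta$, so $z$ is continuous at $x$. If
$x\in X^i_\beta$, then $z(x')=v_i(x'\res\beta)$ for all $x'\in X$ with
$|x'(\beta)-i|<\frac13$, and again $z$ is continuous at $x$.

By $v$-goodness and \eqref{agree}, each neighborhood of $z$ in $C_p(X)$ meets each $F_n$.
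Hence, $z\in\bigcap_nF_n$.
\end{proof}

Thus, $C_p(X)$ is countably paracompact. Together with Lemmas \ref{ivt} and
\ref{nonnormal}, this proves Theorem \ref{main}.

\section{When countable paracompactness implies normality}

From now on we work in ZFC. The proof of Theorem \ref{main} relies on intermediate
values. We show that this cannot be avoided: if continuous functions are free to jump,
there is no counterexample.

A Tychonoff space is \emph{strongly zero-dimensional} if any two disjoint zero sets in it
are separated by a clopen set. We use this property to cut a function between two of its
level sets, a device that also appears in the discretization lemma of Simon and Tsaban
\cite{ST}.

\begin{thm}\label{zerodim}
For a strongly zero-dimensional space $X$, the space $C_p(X)$ is normal if, and only if,
it is countably paracompact.
\end{thm}
\begin{proof}
Assume that $C_p(X)$ is countably paracompact, and let $A,B$ be disjoint closed subsets
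of it. For $a\in A$, $b\in B$ and $k\ge1$, choose a clopen set $W_{abk}$ such that
$$\{x:|a(x)-b(x)|\ge2/k\}\sub W_{abk}\sub\{x:|a(x)-b(x)|>1/k\}.$$
Let $c_{abk}\in C(X)$ be equal to $k$ on $W_{abk}$, and to $a$ elsewhere. For $n\ge1$, let
$F_n$ be the closure of $\{c_{abk}:a\in A,\ b\in B,\ k\ge n\}$.

Suppose that $z\in\bigcap_nF_n$. Given a finite $S\sub X$ and $\eps>0$, take $n$ such that
$2/n<\eps$ and $|z|+\eps<n$ on $S$. Some $c_{abk}$ with $k\ge n$ is within $\eps$ of $z$ on
$S$. Then $S\cap W_{abk}=\emptyset$, so both $a$ and $b$ are within $2\eps$ of $z$ on $S$.
This shows that $z\in A\cap B$, which is impossible.

Cover $C_p(X)$ by countably many boxes as in Lemma \ref{crit}(1), and let $T$ be the union
of their supports. Each $y\in C(X)$ lies in one of these boxes, $V$, which is disjoint from
some $F_n$. Take a box $V'$ with the same support, such that $y\in V'\sub V$ and all
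intervals of $V'$ have length less than $1/n$. If $a\in A\cap V'$ and $b\in B\cap V'$, then
$c_{abn}$ agrees with $a$ on the support of $V$, so $c_{abn}\in V\cap F_n$. Thus, $V'$ is
disjoint from $A$ or from $B$. There are only countably many boxes with support in $T$, and
Lemma \ref{crit}(2) applies.
\end{proof}

For arbitrary $X$, a second function can record the difference $a-b$.

\begin{thm}\label{square}
Let $Y$ be a dense linear subspace of $\R^\Lambda$. If $Y\times Y$ is countably paracompact,
then $Y$ is normal.
\end{thm}
\begin{proof}
Given disjoint closed sets $A,B\sub Y$ and $n\ge1$, let $F_n$ be the closure in $Y\times Y$
of
$$\{(a,k(a-b)):a\in A,\ b\in B,\ k\ge n\}.$$
If $(z,w)\in\bigcap_nF_n$, then on each finite set of coordinates we can make $a$
arbitrarily close to $z$ with $|a-b|\le(|w|+1)/n$, for any $n$. This gives $z\in A\cap B$.
Hence, $\bigcap_nF_n=\emptyset$.

Apply Lemma \ref{crit}(1), and let $T\sub\Lambda$ be the countable set of coordinates used
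by the cover. For $y\in Y$, the point $(y,0)$ lies in a box $V_1\times V_2$ of the cover,
disjoint from some $F_n$. Take a box $V\ni y$ with support in $T$, such that $V\sub V_1$ and
$n(V-V)\sub V_2$. Then $V$ cannot meet both $A$ and $B$. Apply Lemma \ref{crit}(2).
\end{proof}

\begin{cor}
For each Tychonoff space $X$, the space $C_p(X)^\omega$ is normal if, and only if, it is
countably paracompact.
\end{cor}
\begin{proof}
This space is $C_p(X\times\omega)$, and it is homeomorphic to its square.
\end{proof}

\begin{rem}
By Theorem \ref{main}, one cannot prove Theorem \ref{square} with $Y$ in place of
$Y\times Y$. We do not know whether the Continuum Hypothesis, or ZFC alone, suffices for
Theorem \ref{main}.
\end{rem}

\section{An application to compact spaces and weak topologies}

Lemma \ref{crit} also yields a version of Reznichenko's theorem for countable
paracompactness. Call a subset of $\R^\Lambda$ \emph{bounded} if its projection to each
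coordinate is bounded.

\begin{thm}\label{bounded}
Let $Y$ be a countably paracompact dense linear subspace of $\R^\Lambda$. Then each bounded
closed discrete subset of $Y$ is countable.
\end{thm}
\begin{proof}
Suppose that $D$ is such a set, and $|D|=\aleph_1$. For $n\ge1$, let $E_n$ consist of the
points of $Y$ each of whose neighborhoods meets $d+[0,\frac1n]D$ for at least two distinct
$d\in D$. These sets are closed and decreasing. Each $y\in Y$ lies in a box $V$ containing
at most one point of $D$. Since $D$ is bounded, there are a box $V'\ni y$ and $n$ with
$V'-[0,\frac1n]D\sub V$, and then $y\notin E_n$. Thus, $\bigcap_nE_n=\emptyset$.

By Lemma \ref{crit}, there are $n$ and boxes $V,V'$ such that $\cl{V'}\sub V$,
$V\cap E_n=\emptyset$, and $D\cap V'$ is uncountable. Enumerate $D\cap V'$ injectively as
$\{d_\alpha:\alpha<\omega_1\}$. Take $t\in(0,\frac1n]$ with $\cl{V'+tD}\sub V$. The family
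$(d_\alpha+tD)_{\alpha<\omega_1}$ is discrete in $Y$: at points of $V$ by the choice of $n$,
and at the other points by the choice of $t$. Consequently, the points $d_\alpha+td_\beta$
are distinct for distinct pairs $(\alpha,\beta)$, and form a closed discrete set.

Fix injections $\rho_\alpha\colon\alpha\to\omega$. The sets
$$F_k=\{d_\alpha+td_\beta:\beta<\alpha<\omega_1,\ \rho_\alpha(\beta)\ge k\}$$
are closed and decreasing, with empty intersection. Take a cover as in Lemma \ref{crit}(1),
and let $T$ be the union of the supports of its members. As $\R^T$ is second countable,
there is $\xi$ such that each box with support in $T$ which contains $d_\xi$ contains
uncountably many $d_\alpha$. The point $(1+t)d_\xi$ lies in a member $B$ of the cover,
disjoint from some $F_k$. Take a box $B'\ni d_\xi$ with support in $T$ and $B'+tB'\sub B$.
There is $\alpha$ such that $d_\alpha\in B'$, and $d_\beta\in B'$ for infinitely many
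$\beta<\alpha$. One of these $\beta$ has $\rho_\alpha(\beta)\ge k$, so
$d_\alpha+td_\beta\in B\cap F_k$, a contradiction.
\end{proof}

Baturov \cite{Bat} proved that, for compact $K$, each subspace of $C_p(K)$ with countable
extent is Lindel\"of.

\begin{cor}
Let $Y$ be either $C_p(K)$ for a compact Hausdorff space $K$, or a real Banach space with
its weak topology. Then $Y$ is countably paracompact if, and only if, it is Lindel\"of. In
particular, if $Y$ is countably paracompact, then it is normal.
\end{cor}
\begin{proof}
Regular Lindel\"of spaces are paracompact, and hence normal. For the other direction, note
that a Banach space $E$ with its weak topology is a dense linear subspace of $\R^\Lambda$,
where $\Lambda$ is a Hamel basis of $E^*$. It is also a subspace of $C_p(K)$, where $K$ is
the dual unit ball with the weak$^*$ topology. In both cases of the statement, $Y$ is the
union of countably many norm balls, and these are bounded. By Theorem \ref{bounded}, $Y$ has
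countable extent, and Baturov's theorem applies.
\end{proof}

We do not know whether the word ``bounded'' can be removed from Theorem \ref{bounded} when
$Y=C_p(X)$. By Theorem \ref{zerodim} and Reznichenko's theorem, it can when $X$ is strongly
zero-dimensional.

\end{document}
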